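\documentclass[12pt]{amsart}
\def\cO{{\mathcal O}}
\def\PP{{\mathbb P}}
\def\rk{\operatorname{rk}}
\def\Sym{\operatorname{Sym}}

\begin{document}
\baselineskip=15pt

\title[The most unstable direct image]{The most unstable direct image
of a semistable vector bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $\pi : Y\longrightarrow X$ be a covering of degree $n\geq 2$ between
compact connected Riemann surfaces. Write $\rho$ for the degree of its
ramification divisor, and put
$$
\delta \,:=\, \frac{\rho}{n(n-1)}\, .
$$
Let $A$ be a semistable vector bundle over $Y$ of rank $r$ and slope $\mu$.
When $\rho=0$, the direct image $\pi_*A$ is semistable \cite{NR}. When
$\rho>0$ it need not be, as $A=\cO_Y$ shows. The problem treated here is to
find out how unstable it can be, that is, to find the optimal upper bound for
its Harder--Narasimhan polygon.

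Adjunction and duality show that the slopes of the polygon lie between
$(\mu-\rho)/n$ and $\mu/n$. For an arbitrary $A$ we know of no better bound in
the literature. More is known in rank one. For $X=\PP^1$ and $A=\cO_Y$ there
are the inequalities between scrollar invariants in \cite{Oh} and \cite{VV}.
Line bundles on curves in a Hirzebruch surface are studied in \cite{LV}, and
$\pi_*\cO_Y$, for $Y$ in a ruled surface, in \cite{BKP}.

We solve the problem, in every rank and over every $X$, for the coverings that
we call {\it balanced}. These include all coverings with doubly transitive
monodromy, all coverings of prime degree, and all smooth curves in ruled
surfaces. Theorem 2.3, Proposition 2.4 and Theorem 2.5 together say the
following.

\medskip
{\it If $\pi$ is balanced, then the Harder--Narasimhan polygon of $\pi_*A$ lies
on or below the polygon with $n$ edges of width $r$ and slopes
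$$
\frac{\mu}{n}\, ,\quad \frac{\mu}{n}-\delta\, ,\quad \ldots\, ,\quad
\frac{\mu}{n}-(n-1)\delta\, .
$$
This bound is attained for every $X$, $n$ and $r$, and every positive integer
$\delta$. If $\rho>0$, the two polygons coincide exactly when $Y$ lies in a
bundle of affine lines over $X$ and $A$ is a pullback from $X$.}
\medskip

At the rank $ir$, the height of this polygon above its chord is
$\max(i,n-i)/(n-1)$ times the height allowed by adjunction and duality. The
polygon has the shape of the polygon of an oper. In positive characteristic,
the oper polygon is known to be extremal for Frobenius pullbacks of semistable
bundles \cite{JP}.

Recall that $\pi$ is {\it primitive} if it is not a composition of two
coverings of degree at least two. For such coverings, Theorem 2.6 extends the
Castelnuovo--Severi inequality to higher rank.

\medskip
{\it If $\pi$ is primitive, then every subsheaf $N\subset\pi_*A$ of rank $w$
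satisfies $\deg N\leq w\mu/n-(w-r)\delta$.}
\medskip

Theorem 2.8 gives a bound with no hypothesis on $\pi$.

The last section contains two applications. One is a sharp bound for the
number of sections of a semistable bundle on a curve in a Hirzebruch surface
(Theorem 4.3). The other is the following (Theorem 4.2).

\medskip
{\it If $\pi$ is balanced and $\pi_*E$ is semistable, then the kernel of the
evaluation map $\pi^*\pi_*E\longrightarrow E$ is semistable.}
\medskip

Two questions are not settled here. We do not know whether the sharp bound
holds for every primitive covering. Nor do we prove Beauville's conjecture
\cite{Be}, which concerns the opposite extreme, namely the stability of
$\pi_*A$ for general $A$; see \cite{CLV} for an account of it.

The method is to pass to the Galois closure, where the direct image becomes a
Hecke modification of a direct sum of semistable bundles of equal slope. The
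filtration that we use there is the pullback of a known filtration of the
tautological bundle over $Y^n$; compare \cite{Kr}.

\section{The Harder--Narasimhan polygon of a direct image}

We use two standard facts about vector bundles on complex curves. The pullback
of a semistable bundle by a finite map is semistable, and so is the tensor
product of two semistable bundles \cite[Sections 3.1 and 3.2]{HL}. The
Harder--Narasimhan polygon of a bundle $V$ is the graph of the least concave
function on $[0,\rk V]$ whose value at $\rk N$ is at least $\deg N$ for every
subsheaf $N\subset V$. Its vertices come from the terms of the
Harder--Narasimhan filtration. By Riemann--Roch, any bundle $E$ over $Y$
satisfies
$$
\mu(\pi_*E)\,=\,\frac{\mu(E)}{n}-\frac{\rho}{2n}\, . \eqno(2.1)
$$

Let $q:Z\longrightarrow X$ be the Galois closure of $\pi$, with group $G$.
There are $n$ distinct maps $p_1,\ldots ,p_n : Z\longrightarrow Y$ with
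$\pi\circ p_i=q$. Each has degree $|G|/n$, and $G$ permutes them by the
monodromy action. For $i\neq j$, let $\Delta_{ij}$ be the pullback of the
diagonal of $Y\times Y$ by $(p_i,p_j)$. It is an effective divisor on $Z$. Put
$$
\delta_{ij}\,:=\,\frac{\deg\Delta_{ij}}{|G|}\, .
$$
This number depends only on the $G$--orbit of the pair $\{i,j\}$.

We need a local description of these divisors. Take $z\in Z$, and a point
$y\in\pi^{-1}(q(z))$ of ramification index $e$. Choose coordinates $v$ at
$q(z)$ and $t$ at $y$ with $v\circ\pi=t^e$. Let $J$ be the set of $j$ with
$p_j(z)=y$, and put $s_j:=t\circ p_j\in\cO_{Z,z}$ for $j\in J$. For general
$z'$ near $z$, the points $p_j(z')$, $j\in J$, are the $e$ points of
$\pi^{-1}(q(z'))$ near $y$. Hence
$$
T^e-v\circ q\,=\,\prod_{j\in J}(T-s_j)\, . \eqno(2.2)
$$
Fix $i\in J$. The divisor $\Delta_{ij}$ has local equation $s_i-s_j$ if
$j\in J$, and it misses $z$ otherwise. Differentiating (2.2) at $T=s_i$ gives
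$\prod_{j\in J\setminus\{i\}}(s_i-s_j)=es_i^{e-1}$. So
$\sum_{j\neq i}\Delta_{ij}$ is the pullback by $p_i$ of the ramification
divisor of $\pi$, and
$$
\sum_{j\neq i}\delta_{ij}\,=\,\frac{\rho}{n}\,=\,(n-1)\delta
\qquad\mbox{for every } i\, . \eqno(2.3)
$$
We call $\pi$ {\it balanced} if all the $\delta_{ij}$ are equal. Their common
value is then $\delta$.

Let $A$ be a semistable bundle over $Y$ of rank $r$ and slope $\mu$. Pulling
back $\pi^*\pi_*A\longrightarrow A$ by $p_i$ gives a homomorphism
$$
\epsilon_i\, :\, q^*\pi_*A\,\longrightarrow\, p_i^*A\, .
$$
Let $N\subset\pi_*A$ be a subsheaf of rank $w$. For
$S\subset\{1,\ldots ,n\}$, let $\lambda(S)$ be the generic rank of
$$
(\epsilon_i)_{i\in S}\, :\, q^*N\,\longrightarrow\,\bigoplus_{i\in S}p_i^*A\, ,
$$
and put $w_i:=\lambda(\{1,\ldots ,i\})-\lambda(\{1,\ldots ,i-1\})$.

All our bounds come from the next lemma.

\bigskip
\noindent{\bf Lemma 2.1.}\, {\it For any numbering of the maps $p_i$, we have
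$0\leq w_i\leq r$, $\sum_i w_i=w$, and
$$
\deg N\,\leq\,\frac{w\mu}{n}-\sum_{i=1}^n w_i\sum_{j<i}\delta_{ij}\, .
$$}
\bigskip

We postpone its proof to Section 3. First we list some balanced coverings.

\bigskip
\noindent{\bf Proposition 2.2.}\, {\it The covering $\pi$ is balanced in each
of the following cases:
\begin{enumerate}
\item $G$ is transitive on the unordered pairs $\{i,j\}$;
\item $n$ is prime;
\item $Y$ embeds over $X$ in a ruled surface $\PP(E)$.
\end{enumerate}}
\bigskip

{\it Proof.}\, Case (1) is immediate.

In case (2) we may assume that $G$ is not doubly transitive. By Burnside's
theorem on transitive groups of prime degree, the indices can be identified
with ${\mathbb F}_n$ so that $G$ consists of affine maps and contains all
translations. Let $z\in Z$ have nontrivial stabilizer $G_z$, which is cyclic.
The multiplicity of $\Delta_{ij}$ at $z$ is $|G_z|/e$ if $i$ and $j$ lie in one
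orbit of $G_z$, of length $e$. Otherwise it is zero.

If $G_z$ is the group of translations, this multiplicity is $1$ for all pairs.
If not, $G_z$ consists of the homotheties with some centre $c$ and with ratios
in a subgroup $U\subset{\mathbb F}_n^*$. The multiplicity is then $1$ if
$j-c=u(i-c)$ for some $u\in U\setminus\{1\}$, and $0$ otherwise. As $z$ runs
through its $n$ translates, $c$ runs through ${\mathbb F}_n$. Each $u\neq 1$
gives exactly one $c$, and different $u$ give different $c$. These $n$ points
therefore contribute $|U|-1$ to $\deg\Delta_{ij}$, whatever the pair.

In case (3), use the convention that the direct image of $\cO(1)$ is $E$. The
diagonal of $\PP(E)\times_X\PP(E)$ is the divisor of a section of
$(\cO(1)\boxtimes\cO(1))\otimes(\det E)^{-1}$. Since $Y$ is embedded, the
pullback of this divisor by $(p_i,p_j)$ is $\Delta_{ij}$. Hence
$$
\delta_{ij}\,=\,\frac{2}{n}\deg(\cO(1)\vert_Y)-\deg E\, , \eqno(2.4)
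$$
which does not depend on the pair.\hfill$\Box$
\bigskip

Case (1) includes every simply branched covering that does not factor through a
nontrivial unramified covering of $X$, since $G$ is then the symmetric group.

Let $P$ be the function on $[0,n]$ which is linear between consecutive integers
and satisfies $P(i)=i(i-1)/2$ at the integers. It is convex, and
$$
P(x)\,=\,\max_{0\leq m\leq n-1}\Big(mx-\frac{m(m+1)}{2}\Big)
\,\geq\,\frac{x(x-1)}{2}\, . \eqno(2.5)
$$

\bigskip
\noindent{\bf Theorem 2.3.}\, {\it Let $\pi$ be balanced, and let $A$ be
semistable of rank $r$ and slope $\mu$. Every subsheaf $N\subset\pi_*A$ of rank
$w$ satisfies
$$
\deg N\,\leq\,\Phi(w)\,:=\,\frac{w\mu}{n}-r\delta P(w/r)\, .
$$
Consequently, the Harder--Narasimhan polygon of $\pi_*A$ lies on or below the
graph of $\Phi$.}
\bigskip

{\it Proof.}\, Lemma 2.1 gives $\deg N\leq w\mu/n-\delta\sum_i(i-1)w_i$. Since
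$0\leq w_i\leq r$, for each integer $0\leq m\leq n-1$ we have
$$
\sum_i(i-1)w_i\,=\,mw+\sum_i(i-1-m)w_i\,\geq\, mw-r\,\frac{m(m+1)}{2}\, .
$$
By (2.5), the left-hand side is at least $rP(w/r)$. The last assertion follows
because $\Phi$ is concave.\hfill$\Box$
\bigskip

The graph of $\Phi$ is the polygon described in the introduction. By (2.1) it
has the same end points as the polygon of $\pi_*A$.

\bigskip
\noindent{\bf Proposition 2.4.}\, {\it Let $Y\subset\PP(E)$ be as in
Proposition 2.2(3), let $B$ be a semistable bundle of rank $r$ over $X$, and
let $1\leq i\leq n$. For $A=\cO(i-1)\vert_Y\otimes\pi^*B$, the polygon of
$\pi_*A$ passes through $(ir,\Phi(ir))$.

If $Y$ is disjoint from a section of $\PP(E)$, then the polygon of
$\pi_*\pi^*B$ is the whole graph of $\Phi$.}
\bigskip

{\it Proof.}\, A nonzero binary form of degree $i-1<n$ cannot vanish at $n$
points. Hence $\Sym^{i-1}E$ is a subsheaf of $\pi_*L$, where
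$L=\cO(i-1)\vert_Y$. It has rank $i$, and by (2.4)
$$
\deg\Sym^{i-1}E\,=\,\frac{i(i-1)}{2}\deg E\,=\,
\frac{i\deg L}{n}-\frac{i(i-1)}{2}\,\delta\, .
$$
So $\Sym^{i-1}E\otimes B\subset\pi_*A$ has rank $ir$ and degree $\Phi(ir)$.

If $Y$ misses a section $\sigma$, normalize $E$ so that $\cO(1)=\cO(\sigma)$.
Then $\cO(1)\vert_Y$ is trivial, and $A=\pi^*B$ works for all $i$ at once. The
polygon passes through every vertex of the graph of $\Phi$. By concavity and
Theorem 2.3, it equals that graph.\hfill$\Box$
\bigskip

Given $X$, $n$ and a positive integer $\delta$, choose a reduced divisor of
degree $n\delta$ on $X$, and an $n$--th root of its line bundle. The associated
cyclic covering lies in the total space of that root, and has
$\rho=n(n-1)\delta$. Thus the bound is attained for all such data. We now show
that Proposition 2.4 describes every case of equality.

\bigskip
\noindent{\bf Theorem 2.5.}\, {\it Let $\pi$ be balanced with $\rho>0$, and let
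$A$ be semistable of rank $r$. The following are equivalent:
\begin{enumerate}
\item the polygon of $\pi_*A$ is the graph of $\Phi$;
\item the polygon of $\pi_*A$ meets this graph above $r$ and above $2r$;
\item $A\cong\pi^*B$ for a bundle $B$ over $X$, and $Y$ embeds over $X$ in the
complement of a section of a ruled surface.
\end{enumerate}}
\bigskip

{\it Proof.}\, In (3) the bundle $B$ is semistable, because $\pi^*B$ is. So (3)
implies (1) by Proposition 2.4. Clearly (1) implies (2).

Assume (2). A concave polygon which lies below the graph of $\Phi$ and touches
it at a vertex must itself have a vertex there. Hence there is a subbundle
$B\subset\pi_*A$ of rank $r$ and degree $r\mu/n$. As $\delta>0$, Lemma 2.1 for
$N=B$ forces $w_1=r$. So $\pi^*B\longrightarrow A$ is generically an
isomorphism. Both bundles have the same degree, hence it is an isomorphism.

It follows that $B$ is semistable, and that the Harder--Narasimhan filtration
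of $\pi_*A=B\otimes\pi_*\cO_Y$ is that of $\pi_*\cO_Y$ tensored with $B$.
Therefore the filtration of $\pi_*\cO_Y$ begins with $\cO_X\subset E$, where
$E$ has rank $2$ and degree $-\delta$. The surjection
$\pi^*E\longrightarrow\cO_Y$ defines a map $\iota$ from $Y$ to the complement
of a section of $\PP(E)$. If $1,u$ is a local frame of $E$, then locally
$\iota=(\pi,u)$.

For $i\neq j$, consider
$$
\epsilon_i\wedge\epsilon_j\, :\, q^*\det E\,\longrightarrow\,\cO_Z\, .
$$
Locally it is given by $u\circ p_j-u\circ p_i$, so it vanishes along
$\Delta_{ij}$. It is not identically zero. Otherwise, for a numbering that
starts with $i,j$, we would have $w_1=1$ and $w_2=0$, and Lemma 2.1 would give
$\deg E\leq-2\delta$. Its divisor has degree $|G|\delta=\deg\Delta_{ij}$, so
this divisor is exactly $\Delta_{ij}$.

Two distinct points of a fiber of $\pi$ have the form $p_i(z)$, $p_j(z)$ with
$z\notin\Delta_{ij}$. Hence $u$ separates them. A ramification point $y$ has
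the form $p_i(z)=p_j(z)$ with $i\neq j$. In the notation of (2.2), the function
$(u(s_i)-u(s_j))/(s_i-s_j)$ is a unit at $z$, and its value there is
$(du/dt)(y)$. So $\iota$ is an embedding.\hfill$\Box$
\bigskip

We now turn to coverings that need not be balanced.

\bigskip
\noindent{\bf Theorem 2.6.}\, {\it Let $\pi$ be primitive, and let $A$ be
semistable of rank $r$ and slope $\mu$. Every subsheaf $N\subset\pi_*A$ of rank
$w$ satisfies
$$
\deg N\,\leq\,\frac{w\mu}{n}-(w-r)\delta\, .
$$}
\bigskip

{\it Proof.}\, Join $i$ and $j$ by an edge when $\delta_{ij}\geq\delta$. By
(2.3) every vertex lies on an edge. The connected components of this graph form
a $G$--invariant partition, so primitivity implies that the graph is connected.
Number the vertices so that each one after the first is joined to an earlier
one. Then $\sum_{j<i}\delta_{ij}\geq\delta$ for $i\geq2$, while
$\sum_{i\geq2}w_i\geq w-r$. Now apply Lemma 2.1.\hfill$\Box$

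\bigskip
\noindent{\bf Corollary 2.7.}\, {\it Let $\pi$ be primitive. A globally
generated semistable bundle $A$ over $Y$, of rank $r$ and slope
$$
\mu\,<\,\frac{\rho}{(r+1)(n-1)}\, ,
$$
is the pullback of a bundle over $X$ which has the same sections.}
\bigskip

{\it Proof.}\, Let $N\subset\pi_*A$ be the subsheaf generated by the global
sections, and let $w$ be its rank. Then $\deg N\geq0$, and
$\pi^*N\longrightarrow A$ is surjective. If $w\geq r+1$, Theorem 2.6 gives
$\mu\geq n\delta(w-r)/w\geq n\delta/(r+1)$, contrary to the hypothesis. Hence
$w=r$ and $\pi^*N\cong A$.\hfill$\Box$
\bigskip

For a line bundle of degree $d$, the hypothesis of Corollary 2.7 reads
$g_Y>ng_X+(n-1)(d-1)$, where $g_X$ and $g_Y$ are the genera. This is the
classical bound of Castelnuovo and Severi.

For an arbitrary $\pi$, let $D$ be the least degree over $Y$ of an irreducible
component of $Y\times_XY$ other than the diagonal. Equivalently, $D$ is the
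least length of an orbit of the stabilizer of an index on the remaining
indices.

\bigskip
\noindent{\bf Theorem 2.8.}\, {\it Let $\pi$ be arbitrary, and let $A$ be
semistable of rank $r$. Every subsheaf $N\subset\pi_*A$ of rank $w=\tau nr$
satisfies
$$
\deg N-w\mu(\pi_*A)\,\leq\, r\rho\,\tau(1-\tau)\Big(\frac12+\frac1D\Big)\, .
$$}
\bigskip

{\it Proof.}\, We average Lemma 2.1 over all numberings. Put
$\eta:=\rho/(nD)$. By (2.3) and $G$--invariance, $\delta_{ij}\leq\eta$ for all
pairs.

Let $F(x_1,\ldots ,x_n)$ be the expected value of $\lambda(S)$, where $S$
contains each $i$ independently with probability $x_i$. This is the usual
multilinear extension of $\lambda$. We have $0\leq\partial_iF\leq r$. Since
$\lambda$ is submodular, $\partial_i\partial_jF\leq0$ for $i\neq j$. Put
$h(s):=F(s,\ldots ,s)$. Then $h(0)=0$, $h(1)=w$ and $0\leq h'\leq nr$. These
conditions imply
$$
\int_0^1 s\,h'(s)\,ds\,\geq\, nr\,\frac{\tau^2}{2}\, . \eqno(2.6)
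$$

Give the indices independent times, uniformly distributed in $[0,1]$, and order
them by their times. Let $W_i$ be the increase of $\lambda$ when $i$ is added
to the earlier indices. Condition on the time of $i$ being $s$. Then $j$
precedes $i$ with probability $s$. Given that it does, the expected value of
$W_i$ is $\partial_iF+(1-s)\partial_i\partial_jF$, evaluated at
$(s,\ldots ,s)$. So the expected value of the sum subtracted in Lemma 2.1 is
$$
\sum_{i\neq j}\delta_{ij}\int_0^1
s\big(\partial_iF+(1-s)\partial_i\partial_jF\big)\,ds
\,\geq\,\int_0^1\Big(\frac{\rho}{n}\,s\,h'+\eta\,s(1-s)\,h''\Big)\,ds\, .
$$
Integrating by parts and using (2.6), we find that the right-hand side equals
$$
\Big(\frac{\rho}{n}+2\eta\Big)\int_0^1s\,h'\,ds-\eta w\,\geq\,
r\Big(\frac{\rho\tau^2}{2}-n\eta\,\tau(1-\tau)\Big)\, .
$$
Finally, $w\mu/n=w\mu(\pi_*A)+r\rho\tau/2$ by (2.1). The theorem
follows.\hfill$\Box$

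\bigskip
\noindent{\bf Remark 2.9.}\, At the vertices of $\Phi$, Theorem 2.3 is the
inequality of Theorem 2.8 with $1/(2n-2)$ in place of $1/D$. Some hypothesis is
needed for this sharper form. Let $\pi$ be a ramified double covering followed
by an unramified covering $\pi'$ of degree $m\geq2$. Then
$\pi'_*\cO\subset\pi_*\cO_Y$ has rank $m$ and degree $0$, whereas $\Phi(m)<0$.

\section{Proof of the main lemma}

The homomorphism
$$
(\epsilon_1,\ldots ,\epsilon_n)\, :\, q^*\pi_*A\,\longrightarrow\,
\bigoplus_{i=1}^n p_i^*A
$$
is an isomorphism away from the fibers over the branch points. In particular it
is injective. Put
$$
F_i\,:=\,\ker\epsilon_1\cap\cdots\cap\ker\epsilon_i\, ,
$$
so that $F_0=q^*\pi_*A$ and $F_n=0$. We claim that
$$
\epsilon_i(F_{i-1})\,\subset\,
p_i^*A\otimes\cO_Z\Big(-\sum_{j<i}\Delta_{ij}\Big)\, . \eqno(3.1)
$$

Fix $z\in Z$. Put $x=q(z)$ and $y=p_i(z)$, and use the notation of (2.2). The
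stalk $(\pi_*A)_x$ is the direct sum of the stalks of $A$ at the points over
$x$. Trivialize $A$ near $y$. The ring $\cO_{Y,y}$ is free over $\cO_{X,x}$
with basis $1,t,\ldots ,t^{e-1}$. So the summand of $(q^*\pi_*A)_z$
corresponding to $y$ consists of the $r$--tuples $a(T)$ of polynomials of
degree less than $e$ over $\cO_{Z,z}$. For $j\in J$, the map $\epsilon_j$ kills
the other summands and sends $a(T)$ to $a(s_j)$.

Take a germ of $F_{i-1}$, with component $a(T)$ in this summand. Then
$a(s_j)=0$ for all $j\in J$ with $j<i$. The $s_j$ are distinct elements of the
integral domain $\cO_{Z,z}$, so $a(T)$ is divisible by
$\prod_{j\in J,\,j<i}(T-s_j)$. Therefore $a(s_i)$ is divisible by
$$
\prod_{j\in J,\ j<i}(s_i-s_j)\, ,
$$
which is a local equation of $\sum_{j<i}\Delta_{ij}$. This proves (3.1).

\medskip
{\it Proof of Lemma 2.1.}\, As $q$ is flat, $q^*N$ is a subsheaf of $F_0$. Put
$$
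N_i\,:=\,(q^*N\cap F_{i-1})/(q^*N\cap F_i)\, .
$$
The rank of $N_i$ is $w_i$, and $\sum_iw_i=w$ because $F_n=0$. By (3.1), the
map $\epsilon_i$ embeds $N_i$ in
$p_i^*A\otimes\cO_Z(-\sum_{j<i}\Delta_{ij})$. This bundle is semistable of rank
$r$ and slope $|G|(\mu/n-\sum_{j<i}\delta_{ij})$. Hence $w_i\leq r$, and
$$
|G|\deg N\,=\,\sum_i\deg N_i\,\leq\,
|G|\sum_iw_i\Big(\frac{\mu}{n}-\sum_{j<i}\delta_{ij}\Big)\, .
$$
Dividing by $|G|$ gives the lemma.\hfill$\Box$

\section{The evaluation map and the number of sections}

In this section $\pi$ is balanced, and
$$
c\,:=\,\frac{n\delta}{2}\,=\,\frac{\rho}{2(n-1)}\, .
$$
We first derive from Theorem 2.3 an inequality for bundles that need not be
semistable.

\bigskip
\noindent{\bf Proposition 4.1.}\, {\it Let $A$ be a vector bundle of rank $a$
over $Y$, let $N\subset\pi_*A$ be a subsheaf of rank $w$, and let $\nu$ be a
real number. Suppose that all quotient bundles of $N$ have slope at least
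$\nu$, and all quotient bundles of $A$ have slope at least $n\nu$. Then
$$
\deg A-an\nu\,\geq\, c\,(w-a)\, .
$$}
\bigskip

{\it Proof.}\, This is clear if $c=0$, so let $c>0$. Let $A_1,\ldots ,A_l$ be
the successive quotients of the Harder--Narasimhan filtration of $A$. Write
$$
a_s:=\rk A_s\, ,\qquad y_s:=1+\frac{\mu(A_s)-n\nu}{c}\, .
$$
Then $y_1>\cdots >y_l\geq1$.

As $\pi_*$ is exact, $N$ inherits a filtration with successive quotients
$N_s\subset\pi_*A_s$. Write $\rk N_s=x_sa_s$, and put
$b_s:=\deg N_s-\nu\rk N_s$. The hypothesis on $N$ gives
$$
b_s+b_{s+1}+\cdots +b_l\,\geq\,0\qquad\mbox{for all } s\, . \eqno(4.1)
$$
Theorem 2.3 and (2.5) give
$$
b_s\,\leq\,\frac{a_sx_s}{n}\big(\mu(A_s)-n\nu-c(x_s-1)\big)
\,=\,\frac{c}{n}\,a_sx_s(y_s-x_s)\, .
$$
Since $(y_s-x_s)^2\geq0$, we have $y_s-x_s\geq x_s(y_s-x_s)/y_s$. Therefore
$$
\deg A-an\nu-c(w-a)\,=\,c\sum_sa_s(y_s-x_s)\,\geq\,
n\sum_s\frac{b_s}{y_s}\, .
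$$
The numbers $1/y_s$ are positive and increasing. So the last sum is nonnegative
by (4.1) and summation by parts.\hfill$\Box$

\bigskip
\noindent{\bf Theorem 4.2.}\, {\it Let $E$ be a vector bundle over $Y$ such
that $\pi_*E$ is semistable. Then the kernel $M$ of the evaluation map
$\pi^*\pi_*E\longrightarrow E$ is semistable.}
\bigskip

{\it Proof.}\, Put $V:=\pi_*E$ and $\nu:=\mu(V)$. The evaluation map is
surjective, because $\pi$ is finite. By (2.1) we have $\mu(E)=n\nu+\rho/2$.
Since $\rk M=(n-1)\rk E$, it follows that $\mu(M)=n\nu-c$.

Let $K\subset M$ be a nonzero subbundle, and put $A:=\pi^*V/K$. The bundle
$\pi^*V$ is semistable, so all quotient bundles of $A$ have slope at least
$n\nu$. The composition
$$
V\,\longrightarrow\,\pi_*A\,\longrightarrow\,\pi_*E
$$
is the identity, so $V$ is a subsheaf of $\pi_*A$. Proposition 4.1, applied
with $N=V$, gives
$$
n\nu\rk K-\deg K\,=\,\deg A-n\nu\rk A\,\geq\, c\rk K\, .
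$$
Thus $\mu(K)\leq n\nu-c=\mu(M)$.\hfill$\Box$
\bigskip

Finally, let $X=\PP^1$. Then $c=1+g_Y/(n-1)$. For $0\leq i\leq n$, define
$$
\ell_i(\mu)\,:=\,\frac{i}{n}\big(\mu+n-(i-1)c\big)\, .
$$

\bigskip
\noindent{\bf Theorem 4.3.}\, {\it Let $\pi:Y\longrightarrow\PP^1$ be balanced.
Every semistable bundle $A$ over $Y$ of rank $r$ and slope $\mu$ satisfies
$$
h^0(Y,A)\,\leq\, r\max_{0\leq i\leq n}\ell_i(\mu)\, .
$$
Suppose that $Y$ lies in a Hirzebruch surface, with $\pi$ induced by the
ruling. Then equality holds for
$A=(\cO(i-1)\vert_Y\otimes\pi^*\cO_{\PP^1}(j))^{\oplus r}$ whenever
$1\leq i\leq n$ and $2(i-1)c\leq\mu+n\leq 2ic$.}
\bigskip

{\it Proof.}\, Split $\pi_*A$ into line bundles. Let $N$ be the sum of those of
nonnegative degree, and let $w$ be its rank. By Theorem 2.3,
$$
h^0(Y,A)\,=\,\deg N+w\,\leq\,\Phi(w)+w\, .
$$
The right-hand side is linear in $w$ between consecutive multiples of $r$, and
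its value at $ir$ is $r\ell_i(\mu)$. This proves the inequality.

For the bundles in the second assertion, the proof of Proposition 2.4 gives a
subsheaf of $\pi_*A$ of rank $ir$ and degree $\Phi(ir)$. By Riemann--Roch it
has at least $r\ell_i(\mu)$ independent sections. Since
$\ell_{k+1}(\mu)-\ell_k(\mu)=(\mu+n-2kc)/n$, the condition on $\mu$ ensures
that $\ell_i(\mu)$ is the maximum.\hfill$\Box$

\end{document}
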